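\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ad}{\mathrm{ad}}

\title{Optimal rates for co-adapted couplings\\ of subRiemannian Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Brownian motions in $\RR^d$ can be coupled together with all their L\'evy areas without looking into the future. We determine how fast. On the Heisenberg groups, which include the case $d=2$, the best tail for the coupling time is $t^{-1/2}\log\log t$, and we compute the best constant. For $d\geq3$, a tail $t^{-1/2}\Phi(t)$ is possible if and only if $\int^\infty dt/(t\Phi(t))<\infty$. On any Carnot group, no co-adapted coupling is efficient unless the starting points differ only in a Euclidean factor. In step two this loss disappears when the time horizon is known in advance. On $SU(2)$ the loss is exponential, even when the horizon is known.
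\end{abstract}

\section{Introduction}

We begin with the vocabulary. Let $G$ be a Lie group with a left-invariant subRiemannian structure. Let $(\BB_t)_t$ and $(\BB'_t)_t$ be Brownian motions on $G$, started from $g$ and $g'$ and defined on one probability space. This coupling is \emph{co-adapted} if both processes are Brownian motions for the same filtration. Markovian couplings are a special case. We write $\tau$ for the first meeting time, after which the two processes are made to coincide, and $d_{TV}(t)$ for the total variation distance between the laws of $\BB_t$ and $\BB'_t$. One always has $\pr(\tau>t)\geq d_{TV}(t)$. The coupling is \emph{successful} if $\tau<\infty$ a.s., and \emph{efficient} if $\pr(\tau>t)=O(d_{TV}(t))$ as $t\to\infty$.

This article measures exactly how far co-adapted couplings are from being efficient. Subsection \ref{sub:mot} reviews earlier work, Subsection \ref{sub:res} states the results, and Subsection \ref{sub:org} gives the plan.

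\subsection{Motivation}\label{sub:mot}

Ben Arous, Cranston and Kendall \cite{BCK} built the first successful co-adapted coupling on the Heisenberg group. Kendall \cite{K07} gave a simpler one, which alternates reflection and synchronous couplings. Using also rotation couplings, he treated Brownian motion in $\RR^d$ with all its L\'evy areas. In \cite{K10} he obtained asymptotics for the coupling times of some explicit strategies. B\'en\'efice \cite{B1} carried the alternation over to $SU(2)$, without an estimate of the rate.

Analytic applications need good rates. Efficiency was introduced in \cite{BuK}, and studied for the Kolmogorov diffusion by Banerjee and Kendall \cite{BK}. They showed that Markovian couplings of that diffusion fail to be efficient, and that no single one is best for all horizons. On the Heisenberg group, Banerjee, Gordina and Mariano \cite{BGM} proved that $d_{TV}(t)$ has order $t^{-1/2}$ in general, and order $t^{-1}$ when the starting points have the same horizontal projection. In the second case they showed that each Markovian coupling has a tail of order at least $t^{-1/2}$, and they built an efficient coupling which is not co-adapted. Another limitation of co-adapted couplings, for $L^p$ distances, was found in \cite{BJ}. Later work on rates has therefore used couplings that look into the future \cite{B2,B3,LN,ABBF}.

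Three questions were left open, as far as we know even on the Heisenberg group. What is the best co-adapted rate? Is there an efficient co-adapted coupling when the horizontal projections differ? Can co-adapted couplings give the sharp total variation bounds? We answer all three.

\subsection{Main results}\label{sub:res}

Let $x_*$ be the unique positive solution of
\begin{equation}\label{xstar}
x\int_0^x(1+y^2)^{-3/4}dy=2(1+x^2)^{1/4},\qquad\text{and let}\qquad c_*=\frac{x_*}{\sqrt{2\pi}}.
\end{equation}
Numerically, $x_*\approx2.37$ and $c_*\approx0.94$. Our main theorem is the following.

\begin{thm}\label{thm:H}
Let $g=(x,z)$ and $g'=(x',z')$ be distinct points of the Heisenberg group $\mathbb H^n$, $n\geq1$. Then
\[
\inf\ \limsup_{t\to\infty}\frac{\sqrt t\;\pr(\tau>t)}{\log\log t}=c_*\,|x-x'|,
\]
where the infimum is over all co-adapted couplings started from $(g,g')$. The upper limit is positive for each of these couplings, even when $x=x'$.
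\end{thm}

With several areas, the iterated logarithm is replaced by an integral test. Call $\Phi:[2,\infty)\to[1,\infty)$ \emph{admissible} if it is nondecreasing and $\Phi(t^2)/\Phi(t)$ is bounded. For a step two Carnot group with Lie algebra $V_1\oplus V_2$, consider the condition:
\begin{itemize}
\item[(C)] for some scalar product on $V_2$ and every unit vector $x\in V_1$, the map $\ad_x\ad_x^*$ is an orthogonal projection of $V_2$ of rank at least two.
\end{itemize}
Condition (C) holds for the free group $V_1=\RR^d$, $V_2=\Lambda^2\RR^d$ with $d\geq3$, which is the setting of \cite{K07}. It also holds for H-type groups with $\dim V_2\geq2$.

\begin{thm}\label{thm:test}
Let $G$ be a step two Carnot group, $g\neq g'$, and let $\Phi$ be admissible. If
\begin{equation}\label{test}
\int_2^\infty\frac{dt}{t\,\Phi(t)}<\infty,
\end{equation}
there is a co-adapted coupling with $\pr(\tau>t)=O(\Phi(t)/\sqrt t)$. If $G$ satisfies {\rm(C)}, then \eqref{test} is also necessary.
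\end{thm}

Under (C), the factor $\log t\,\log\log t$ is thus impossible, while $\log t\,(\log\log t)^{1+\eps}$ is possible. The lower bound behind Theorem \ref{thm:H} also settles the question of efficiency in every step.

\begin{cor}\label{cor:eff}
On a Carnot group, there is an efficient co-adapted coupling from $(g,g')$ if and only if $g^{-1}g'$ is the exponential of a central vector of the first layer.
\end{cor}

These obstructions come from asking one coupling to be good at all times. For a given horizon, only a constant is lost.

\begin{thm}\label{thm:hor}
Let $G$ be a step two Carnot group. There is a constant $C$ such that, for all $g,g'\in G$ and $t>0$, some co-adapted coupling, depending on $t$, satisfies
\[
\pr(\tau>t)\leq C\Big(\frac{|D_0|}{\sqrt t}+\frac{|A_0|}{t}\Big),\qquad\text{where }(D_0,A_0)=g^{-1}g'.
\]
Up to a constant depending on $G$, the infimum of $\pr(\tau>t)$ over co-adapted couplings is therefore $d_{TV}(t)$.
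\end{thm}

So the order of the total variation bounds of \cite{BGM,B3,ABBF} can be reached by co-adapted couplings. This does not contradict \cite{BGM}, whose lower bound has a constant depending on the coupling.

Finally we return to $SU(2)$, normalised as in \cite{B1}. The spectral gap of the generator is $1/4$, so $d_{TV}(t)=O(e^{-t/4})$; see \cite{BB}.

\begin{thm}\label{thm:SU}
On $SU(2)$, for $g\neq g'$, there is $c>0$ such that every co-adapted coupling satisfies $\pr(\tau>t)\geq c\,e^{-3t/13}$ for all $t\geq0$.
\end{thm}

We do not claim that $3/13$ is optimal. We also leave open the exact rate for the step two groups covered by neither Theorem \ref{thm:H} nor (C).

Here is the mechanism, informally. The mean horizontal distance between the processes is nondecreasing; we call it the \emph{mass}. Reflection preserves the mass. Under reflection the distance reaches $r$ with probability about $1/r$, and an area of order $r^2$ is then created. On $\mathbb H^1$, synchronous coupling removes this area at no cost in mass. But it takes a heavy-tailed time, and each dyadic scale $r$ adds about $t^{-1/2}$ to the tail for all $t>r^2$. We use instead a rotation of small angle $1/m$ about a distant centre. This ends the contribution of the scale $r$ at time $m^2r^2$, and multiplies the mass by $1+O(1/m)$. The mass stays bounded if $m$ is slightly larger than $\log r$. About $\log\log t$ scales then contribute at time $t$. Under (C), waiting does not remove the area, and one pays a factor $m$ instead of $\log m$.

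The alternation at a threshold, the logarithmic clock, and the use of rotations to give a drift to the areas come from \cite{K07}. The description of a coupling by the distance and the swept area is that of \cite{BCK,K07,B1}.

\subsection{Organisation of the paper}\label{sub:org}

Section \ref{sec:pre} fixes the notation and introduces the function which produces $c_*$. Section \ref{sec:model} gives an It\^o inequality valid for all co-adapted couplings, and describes the reflection and rotation couplings. Section \ref{sec:H} constructs the couplings on $\mathbb H^n$, and Section \ref{sec:two} those on step two groups. All the lower bounds are proved in Section \ref{sec:low}. A computation for $SU(2)$ is placed in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Carnot groups and their Brownian motions}

A Carnot group $G$ is a simply connected Lie group whose Lie algebra is $V_1\oplus\dots\oplus V_s$, with $[V_1,V_j]=V_{j+1}$ and $V_{s+1}=\{0\}$. Here $V_1=\RR^d$, with orthonormal basis $(e_i)$. We identify $G$ with its Lie algebra, on which we fix a Euclidean norm. The dilation $\delta_\lambda$ multiplies $V_j$ by $\lambda^j$. The Brownian motion has generator $\frac12\sum\bar e_i^{\,2}$, where $\bar e_i$ is the left-invariant field given by $e_i$. Its component in $V_1$ is a standard Brownian motion, called the driving noise. In step two,
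\[
(x,z)(x',z')=\big(x+x',\,z+z'+\tfrac12[x,x']\big).
\]
For $\mathbb H^n$ we have $V_1=\mathbb C^n$, $V_2=\RR$ and $[x,x']=\operatorname{Im}\sum\bar x_jx'_j$.

The law at time $1$ has a density in the Schwartz class \cite[Chapter 1]{FS}. The total variation distance between this law and its left translate by $u$ is therefore continuous in $u$, and tends to $1$ at infinity. Near $0$ it equals $\|u\|_*+O(|u|^2)$, where $\|u\|_*$ is half the $L^1$ norm of the corresponding derivative of the density. No probability measure on $G$ is invariant under a nontrivial translation. So the distance is positive for $u\neq0$, and $\|\cdot\|_*$ is a norm. By scaling,
\begin{equation}\label{TV}
d_{TV}(t)\asymp\min\big(1,|\delta_{1/\sqrt t}(g^{-1}g')|\big).
\end{equation}

\subsection{The constant $c_*$}

Put $\kappa=x_*/4$ and $\gamma=x_*/2$, so that $c_*=\gamma\sqrt{2/\pi}$.

\begin{lemma}\label{lem:f}
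There is an even convex $C^2$ function $f$ with $f(0)=0$, $f'=1$ on $[\kappa,\infty)$, and
\begin{equation}\label{ode}
\big(\tfrac12+8w^2\big)f''(w)+4wf'(w)\geq2\gamma,\qquad\text{with equality for }|w|\leq\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $F(x)=(1+x^2)^{-1/4}\int_0^x(1+y^2)^{-3/4}dy$. Then $(1+x^2)F'=1-xF/2$. On $[0,\infty)$ the function $xF(x)$ increases from $0$ to $\infty$. So \eqref{xstar} has a unique solution, $F'>0$ on $[0,x_*)$, $F'(x_*)=0$ and $F(x_*)=1/\gamma$. Take $f'(w)=\gamma F(4w)$ for $|w|\leq\kappa$ and $f'(w)=\operatorname{sign}w$ elsewhere. For $|w|\geq\kappa$, the left side of \eqref{ode} is $4|w|\geq2\gamma$.
\end{proof}

Note that $0\leq f(w)\leq|w|\leq f(w)+\kappa$.

\section{Comparison of two co-adapted Brownian motions}\label{sec:model}

\subsection{Description of a general coupling}

Let $X$ and $Y$ be the driving noises of $\BB$ and $\BB'$. Write $D$ and $A$ for the components of $\BB^{-1}\BB'$ in $V_1$ and $V_2$, and put $S=(X+Y)/2$. Then $D=Y-X$, and the group law gives $dA=[D,\circ\,dS]$.

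For a co-adapted coupling, $K=d\langle Y,X\rangle/dt$ is a matrix of norm at most $1$. Put $\Sigma=2I-K-K^T$ and $\Omega=\frac12(K-K^T)$. Then $0\leq\Sigma\leq4I$ and
\begin{equation}\label{br}
d\langle D,D\rangle=\Sigma\,dt,\qquad d\langle S,S\rangle=(I-\tfrac14\Sigma)\,dt,\qquad d\langle D,S\rangle=\Omega\,dt,
\end{equation}
\begin{equation}\label{dA}
dA=[D,dS]+\tfrac12\sum_{i,j}\Omega_{ij}[e_i,e_j]\,dt .
\end{equation}

In the rest of this subsection $G$ has step two. Fix a matrix $P$ of norm at most $1$ whose kernel is $\{x\in V_1:[x,V_1]=0\}$, and put $R=|PD|$. This is a continuous submartingale, and $a_t=d\langle R\rangle/dt$ lies in $[0,4]$. Let $\Lambda$ be its increasing part. The mass is
\[
M(t)=\esp R_t=\esp R_0+\esp\Lambda_t .
\]
For a function $U(t,R,A)$, subscripts denote derivatives. We set
\[
\LL U=\frac{a_t}2U_{RR}+\frac12\sum_i\nabla_A^2U\big([D,e_i],[D,e_i]\big),\qquad Q(U)=|\nabla_AU|+R\,|\nabla_AU_R| ,
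\]
and we write $\|\nabla^2_AU\|_+$ for the positive part of the largest eigenvalue of $\nabla^2_AU$. The next lemma says that every effect of the coupling other than $\LL$ has to be paid for in mass.

\begin{lemma}\label{lem:ito}
There is $c=c(G,P)$ such that, for every $U$ of class $C^{1,2}$ and every positive continuous adapted process $k$, up to a local martingale,
\[
dU\geq\Big(U_t+\LL U-c\,\frac{R\,Q(U)^2}{k}\Big)dt+\Big(U_R-k-cR^3\|\nabla^2_AU\|_+\Big)d\Lambda .
\]
\end{lemma}

\begin{proof}
Let $E=(\ker P)^\perp$. The bracket $[x,x']$ only depends on the components of $x$ and $x'$ in $E$. When $R>0$, put $n=PD/R$. It\^o's formula gives $d\Lambda=\mu\,dt$, where $2R\mu$ is the trace of $P\Sigma P^T$ on $n^\perp$. A vector $v\in E\cap D^\perp$ can be written $P^Tu$ with $u\perp n$ and $|u|\leq c|v|$. Hence
\[
v\cdot\Sigma v\leq cR\mu|v|^2\qquad\text{for }v\in E\cap D^\perp .
\]
By \eqref{br} and the Cauchy--Schwarz inequality, $|v\cdot\Omega v'|\leq c\sqrt{R\mu}\,|v||v'|$ for such $v$ and all $v'$. Since $\Omega$ is skew-symmetric and $E\cap D^\perp$ is a hyperplane of $E$, this bound holds for all $v,v'\in E$.

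So the drift in \eqref{dA} is at most $c\sqrt{R\mu}$ in norm, and $|d\langle R,A\rangle/dt|\leq cR\sqrt{R\mu}$. Moreover
\[
d\langle A,A\rangle/dt=\ad_D\ad_D^*-\tfrac14\ad_D\,\Sigma\,\ad_D^* .
\]
The range of $\ad_D^*$ lies in $E\cap D^\perp$, so the last matrix is nonnegative with trace at most $cR^3\mu$. At almost every time where $R=0$ we have $P\Sigma P^T=0$, and all these terms vanish; we put $\mu=0$ there. It remains to apply It\^o's formula, with $c\sqrt{R\mu}\,Q\leq k\mu+c^2RQ^2/(4k)$ and $\mu\,dt\leq d\Lambda$.
\end{proof}

\begin{lemma}\label{lem:mass}
Suppose that $D_0$ is deterministic and that $D$ vanishes from the time $\tau$ on. For $s\geq1$,
\[
\esp R_s^2\leq|D_0|^2+4d\int_0^s\pr(\tau>t)\,dt,\qquad M(s)\leq c\,s\,\pr(\tau>s^2)+|D_0|^2+4d .
\]
\end{lemma}

\begin{proof}
The first bound holds for $|D_s|^2$, since $\operatorname{tr}\Sigma\leq4d$ and $\Sigma=0$ after $\tau$. After time $s$, the component of $D$ along $D_s$ is a martingale whose bracket grows at rate at most $4$. Hence $\pr(\tau>s^2\mid\mathcal F_s)\geq c^{-1}\min(1,|D_s|/s)$. Conclude with $|D_s|\leq\min(|D_s|,s)+|D_s|^2/s$.
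\end{proof}

\subsection{Two examples of co-adapted couplings}

\begin{itemize}
\item \underline{Reflection coupling.} With $e=D_0/|D_0|$, take $dY=(I-2ee^T)dX$ until $D$ vanishes. Then $D=|D|e$, the process $|D|/2$ is a Brownian motion, and $\Omega=0$.
\item \underline{Rotation coupling on $\mathbb H^1$.} Fix an angle $\varphi$ with $0<|\varphi|<\pi$. Let $o\in\mathbb C$ be the point such that $Y_0-o=e^{i\varphi}(X_0-o)$, and put $Y_t-o=e^{i\varphi}(X_t-o)$. From $dA=[D,\circ\,dS]$ we get
\begin{equation}\label{rot}
|D_t|=2\sin\tfrac{|\varphi|}2\;|X_t-o|,\qquad A_t-A_0=-\tfrac12\sin\varphi\,\big(|X_t-o|^2-|X_0-o|^2\big).
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:refl}
In step two, run the reflection coupling until the time $\zeta$ at which $D$ vanishes. Then $Z=\zeta+|A_\zeta-A_0|$ satisfies $\pr(Z>u)\leq c|D_0|/\sqrt u$ for all $u>0$.
\end{lemma}

\begin{proof}
We may assume $|D_0|\leq\sqrt u$. The events $\{\zeta>u/2\}$ and $\{\sup|D|\geq\sqrt u\}$ have probability at most $c|D_0|/\sqrt u$. If $\sigma$ is the exit time of $|D|$ from $(0,\sqrt u)$, then
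\[
\esp|A_\sigma-A_0|^2\leq c\,\esp\int_0^\sigma|D|^2dt\leq c\,\esp|D_\sigma|^4\leq c|D_0|u^{3/2}.
\]
Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:rot}
On $\mathbb H^1$, let $0\leq R<R'$ and $A\neq A'$. Define $\varphi\in(0,\pi)$ by $4\tan\frac\varphi2=(R'^2-R^2)/|A'-A|$. A rotation coupling of angle $\pm\varphi$ takes $(|D|,A)$ from $(R,A)$ to $(R',A')$ in a time $T$ such that
\[
\esp T=\frac{|A'-A|}{\sin\varphi},\qquad\pr(T>t)\leq\sqrt{\frac2{\pi t}}\;\frac{2|A'-A|}{(R+R')\cos\frac\varphi2}.
\]
\end{lemma}

\begin{proof}
Choose the sign of the angle so that $A$ moves towards $A'$ when $|X-o|$ increases. Let $T$ be the exit time of $X$ from the disc of centre $o$ and radius $R'/(2\sin\frac\varphi2)$. By \eqref{rot}, the state at time $T$ is $(R',A')$. Twice the mean exit time is the increase of $|X-o|^2$, which gives $\esp T$. The disc lies in a half-plane whose boundary is at distance $(R'-R)/(2\sin\frac\varphi2)$ from $X_0$. This gives the tail bound.
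\end{proof}

\section{Successful couplings on the Heisenberg groups}\label{sec:H}

We prove here the upper bound in Theorem \ref{thm:H}. It is enough to treat $n=1$. Indeed, we may work in a complex line containing $D_0$ and couple the other coordinates synchronously. We write $R=|D|$.

Fix $\eps\in(0,1/4)$. Put $r_0=R_0+\eps$ and $\eta_i=\eta/(i\log^2(i+1))$, where $\eta>0$ is small. First use Lemma \ref{lem:rot} to reach a state with $R=r_0$ and $|A|=(\kappa-\eps)r_0^2$. This takes a time $T_0$ of finite mean. Then repeat the following cycle for $i=1,2,\dots$
\begin{enumerate}
\item Use the reflection coupling until $|A|=\kappa R^2$. From now on $R_i$, $i\geq1$, denotes the value of $R$ at that moment, and $\xi_i=R_i/r_{i-1}$.
\item Use Lemma \ref{lem:rot} to reach $R=r_i:=(1+\eta_i)R_i$ and $|A|=(\kappa-\eps)r_i^2$, with the same sign for $A$. Let $T_i$ be the duration of this step.
\end{enumerate}
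In step 2 the area changes by $(\kappa-(\kappa-\eps)(1+\eta_i)^2)R_i^2\leq\eps R_i^2$. For $\eta$ small enough, we have $\prod(1+\eta_i)\leq1+\eps$, and Lemma \ref{lem:rot} gives, conditionally on the past,
\begin{equation}\label{Ti}
\pr(T_i>u\mid\mathcal F)\leq\min\Big(\sqrt{\tfrac2\pi}\,\frac{\eps(1+\eps)R_i}{\sqrt u},\ \frac{CR_i^2}{\eta_iu}\Big).
\end{equation}
In this section $C$ may depend on $\eps$, $\eta$ and the starting points. By scaling and symmetry, the $\xi_i$ are independent copies of one variable $\xi$.

\begin{lemma}\label{lem:xi}
We have $\xi>0$ a.s., $\esp\xi=1$, $\esp\log\xi<0$, and
\[
\nu:=\esp[\xi\log\xi]=\frac{f(\kappa)-f(\kappa-\eps)}{\gamma}.
\]
\end{lemma}

\begin{proof}
Start from $R=1$, put $w=A/R^2$, and use the clock $du=dt/R^2$. For two independent Brownian motions $\beta$ and $\beta'$,
\[
d\log R=2\,d\beta-2\,du,\qquad dw=d\beta'-4w\,d\beta+12w\,du .
\]
The exit time $u_*$ of $w$ from $(-\kappa,\kappa)$ has finite mean. So $\xi>0$ and $\esp\log\xi=-2\esp u_*<0$. Under the measure $\tilde\pr$ with density process $R$, the process $\beta$ has drift $2$. Then $\log R$ has drift $2$, and the generator of $w$ is $(\frac12+8w^2)\partial_w^2+4w\partial_w$. The time $u_*$ still has finite mean, so $\esp\xi=1$ and $\nu=2\tilde\esp u_*$. By \eqref{ode}, $f(\kappa)-f(\kappa-\eps)=2\gamma\tilde\esp u_*$.
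\end{proof}

\begin{prop}\label{prop:up}
The above coupling is successful, and
\[
\limsup_{t\to\infty}\frac{\sqrt t\;\pr(\tau>t)}{\log\log t}\leq\sqrt{\frac2\pi}\;\frac{\eps(1+\eps)^3\,r_0}{\nu\sqrt{1-3\eps}} .
\]
\end{prop}

As $\eps\to0$ we have $\eps/\nu\to\gamma$, so the right side tends to $c_*|x-x'|$.

\begin{proof}
By Lemma \ref{lem:xi}, $r_i\to0$ a.s. If the total duration of the cycles is finite, the two processes therefore meet at its end, by continuity. We estimate this duration.

\begin{itemize}
\item \emph{The reflection steps.} During the $i$-th reflection step, divide $R$ by $\prod_{j<i}(1+\eta_j)$. Putting these pieces end to end gives a positive continuous local martingale started from $r_0$, whose bracket grows at rate at least $1$. So the total reflection time exceeds $\eps t$ with probability $O(t^{-1/2})$. The same bound holds for $\pr(\sup_iR_i>\sqrt t)$ and for $\pr(T_0>\eps t)$.

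\item \emph{The number of long rotation steps.} Let $\tilde\pr$ be the law under which the $\xi_i$ are independent and weighted by their own value. For $\phi\geq0$ we have $\esp[R_i\phi(R_i)]\leq(1+\eps)r_0\,\tilde\esp\phi(R_i)$. Under $\tilde\pr$, the sums $W_i=\sum_{j\leq i}\log\xi_j$ form a random walk of mean $\nu$, and $\log(R_i/r_0)-W_i$ lies in $[0,\eps]$. Since $\tilde\esp\xi^{-1}=1$, Chernoff's bound gives $\sum_i\tilde\pr(W_i\leq i\nu/(1+\eps))<\infty$. Hence the mean number of visits of $W$ to $(-\infty,h]$, $h\geq0$, is at most $(1+\eps)h/\nu+C$. By the Markov property, the same bound holds for any interval of length $h$.

Let $t$ be large, $n=\lceil\nu^{-1}\log t\rceil$ and $m=1/\eta_n$. Thus $\log m\sim\log\log t$. For $0<u\leq t$, we claim that
\begin{equation}\label{N}
N(u):=\sum_{i\geq1}\pr(T_i>u,\,R_i\leq\sqrt t)\leq\sqrt{\frac2{\pi u}}\;\frac{\eps(1+\eps)^3r_0}{\nu}\,\log\Big(m\sqrt{\frac tu}\Big)+\frac C{\sqrt u}.
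\end{equation}
Use \eqref{Ti} and pass to $\tilde\pr$. The indices with $\sqrt u/m\leq R_i\leq\sqrt t$ give the main term, by the first bound in \eqref{Ti}. The indices $i>n$ give at most $C/\sqrt u$, by the same bound and Chernoff's bound. For the remaining ones, the second bound in \eqref{Ti} gives at most $Cmu^{-1}\sum_i\tilde\esp[R_i;R_i<\sqrt u/m]\leq C/\sqrt u$.

\item \emph{Two long steps are unlikely.} Fix $\delta\in(0,1)$. Given the first $i$ cycles, with $R_i\leq\sqrt t$, the probability that some $j>i$ has $T_j>\delta t$ and $R_j\leq\sqrt t$ is at most
\[
C_\delta\frac{R_i}{\sqrt t}\Big(1+\log\frac{\sqrt t}{R_i}\Big)\leq C_\delta\Big(\frac{R_i}{\sqrt t}\Big)^{1/2}.
\]
So the probability that two such indices exist is at most
\[
\frac{C_\delta}{\sqrt t}\sum_i\tilde\esp\big[(R_i/\sqrt t)^{1/2};R_i\leq\sqrt t\big]=O(t^{-1/2}).
\]

\item \emph{The short steps.} The sum of the $T_i$ with $T_i\leq\delta t$ and $R_i\leq\sqrt t$ exceeds $\eps t$ with probability at most
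\[
\frac1{\eps t}\int_0^{\delta t}N(u)\,du\leq\frac{C\sqrt\delta\,\log m+C_\delta}{\sqrt t}.
\]
\end{itemize}
Outside all these events, the total duration can exceed $t$ only if some $T_i$ with $R_i\leq\sqrt t$ exceeds $(1-3\eps)t$. Apply \eqref{N} with $u=(1-3\eps)t$. Then let $t\to\infty$ and $\delta\to0$.
\end{proof}

\section{Successful couplings on step two Carnot groups}\label{sec:two}

Both constructions of this section iterate one step, which reduces the area at a small cost in mass.

\begin{lemma}\label{lem:step}
For each $\theta\in(0,1)$ there is $C_\theta$ with the following property. Suppose that $D_0=0$, $|A_0|=a>0$ and $T\geq C_\theta a$. There are a co-adapted coupling, a stopping time $\sigma$, and nonnegative $\mathcal F_\sigma$-measurable variables $W,Z$ such that
\[
D_\sigma=0,\qquad\sigma\leq T+Z,\qquad|A_\sigma|\leq W+Z,
\]
\[
\esp W^2\leq\theta^2a^2,\qquad\pr(Z>u)\leq\frac{C_\theta\,a}{\sqrt{uT}}\quad\text{for all }u>0.
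\]
\end{lemma}

\begin{proof}
Since $[V_1,V_1]=V_2$, there is a skew-symmetric $\Omega$ with $\frac12\sum\Omega_{ij}[e_i,e_j]=-A_0/T$ and $\|\Omega\|\leq ca/T\leq\frac12$. The matrix $K=\Omega+(I+\Omega^2)^{1/2}$ is orthogonal, its skew part is $\Omega$, and $\|K-I\|\leq2\|\Omega\|$.

Repeat $N$ times the following pair of moves: take $dY=K\,dX$ during a time $T/N$, then use reflection until $D=0$. By \eqref{dA}, the drift accumulated by $A$ during the $N$ first moves is exactly $-A_0$. The martingale part accumulated during these moves has a norm $W$ with
\[
\esp W^2\leq cN\|\Omega\|^2(T/N)^2\leq ca^2/N.
\]
Choose $N$ so that this is at most $\theta^2a^2$. Each reflection starts from a point with $\esp|D|\leq ca/\sqrt T$. Let $Z$ be the sum of the $N$ variables given by Lemma \ref{lem:refl}. That lemma and a union bound give the tail of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hor}]
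By scaling we may take $t=1$. Let $\theta=1/8$, and choose $\eps\in(0,1)$ with $2C_\theta\sqrt\eps\leq1/8$.

At stage $0$, use reflection until $D=0$, and declare a failure if the variable $Z_0$ of Lemma \ref{lem:refl} exceeds $1/4$. Let $a_n$ be the value of $|A|$ after stage $n$. Set $a_n=0$ once a failure has occurred or the processes have met; from then on, use the synchronous coupling. Stage $0$ fails with probability at most $c|D_0|$, and $\esp a_0\leq|A_0|+c|D_0|$.

At stage $n\geq1$, put $T=2^{-n-2}$. Declare a failure if $C_\theta a_{n-1}>T$. Otherwise apply Lemma \ref{lem:step}, and declare a failure if $Z>\eps T$. Given the past, the stage fails with probability at most $C2^na_{n-1}$. Moreover $\esp[Z;Z\leq\eps T]\leq2C_\theta\sqrt\eps\,a_{n-1}$, so $\esp a_n\leq\frac14\esp a_{n-1}$.

The total probability of failure is thus at most $C(|D_0|+|A_0|)$. Without failure, the stages last less than $1$ in total and $a_n\to0$ a.s., so $\tau\leq1$. The last assertion of the theorem follows from \eqref{TV}.
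\end{proof}

We record a property of admissible functions. They grow at most like a power of $\log t$, and $\Phi(st)\leq C\Phi(\max(s,t))$. So there is $b$ such that
\begin{equation}\label{slow}
\Phi(st)\leq C(\log s)^b\,\Phi(t)\qquad\text{for }s,t\geq2 .
\end{equation}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm:test}]
For a large constant $L$ and $a>0$, put
\[
m(a)=L\,\Phi(\max(2,a,1/a)),\qquad h(a)=\frac{\sqrt a}{m(a)},\qquad T(a)=a\,m(a)^2,
\]
and let $h(0)=T(0)=0$. Use reflection until $D=0$, with associated variable $Z_0$, and let $a_0$ be the value of $|A|$ at that time. Then apply Lemma \ref{lem:step} repeatedly, with $T=T(a_n)$ when the current value of $|A|$ is $a_n$. Write $W_{n+1},Z_{n+1}$ for the variables of this step. Given the past,
\begin{equation}\label{Z}
\pr(Z_{n+1}>u)\leq C_\theta\,h(a_n)/\sqrt u .
\end{equation}

By \eqref{slow}, both $F=h$ and $F=T$ satisfy $F(u)\leq CF(a)\max((u/a)^{1/4},(u/a)^2)$, with $C$ independent of $L$. Hence $F(a_{n+1})\leq CF(W_{n+1})+CF(Z_{n+1})$. We fix $\theta$ so small that, for both functions,
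\begin{equation}\label{F}
\esp[F(a_{n+1})\mid\mathcal F]\leq\tfrac14F(a_n)+C\,\esp[F(Z_{n+1})\mid\mathcal F],
\end{equation}
with the term $\frac14F(a_n)$ bounding the contribution of $W_{n+1}$.

\begin{itemize}
\item \emph{The total mass is finite.} By \eqref{Z}, $\esp[h(Z_{n+1})\mid\mathcal F]\leq CC_\theta h(a_n)\sum_{k\in\mathbb Z}1/m(2^k)$. The sum is $O(1/L)$, by \eqref{test}. Take $L$ so large that $T(a)\geq C_\theta a$ and $\esp h(a_{n+1})\leq\frac12\esp h(a_n)$. The same computation gives $\esp h(a_0)<\infty$. Thus $\sum\esp h(a_n)<\infty$, and $a_n\to0$ a.s. By continuity, $\tau\leq\sum T(a_n)+\sum Z_n$.

\item \emph{The tail.} Let $t$ be large and $\chi(u)=\min(u/t,1)$. This function is subadditive. Splitting the sum at $2^k=t/m(t)^2$, we find
\[
\sum_{k\in\mathbb Z}\chi(T(2^k))\,2^{-k/2}\leq C\,\Phi(t)/\sqrt t .
\]
By \eqref{Z}, both $\chi(T(Z_{n+1}))$ and $\chi(Z_{n+1})$ therefore have conditional mean at most $Ch(a_n)\Phi(t)/\sqrt t$. Let $n_*$ be the first index with $T(a_n)>t$, and put $y_n=\esp[\chi(T(a_n));n\leq n_*]$. For $n<n_*$ we have $\chi(T(a_n))=T(a_n)/t$. Treating $W_{n+1}$ as in \eqref{F}, we get
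\[
y_{n+1}\leq\tfrac14y_n+C\,\esp h(a_n)\,\Phi(t)/\sqrt t .
\]
Lemma \ref{lem:refl} gives in the same way $y_0+\esp\chi(Z_0)\leq C\Phi(t)/\sqrt t$. Finally,
\[
\pr(\tau>t)\leq\sum_ny_n+\sum_n\esp\chi(Z_n)\leq C\,\Phi(t)/\sqrt t .\qedhere
\]
\end{itemize}
\end{proof}

\section{Lower bounds for co-adapted couplings}\label{sec:low}

\subsection{The iterated logarithm}

Let $G$ be a non-abelian Carnot group. Choose a nonzero linear form $\lambda$ on $V_2$, and define a skew-symmetric matrix $J$ by $Jx\cdot x'=\lambda([x,x'])$. Normalise $\lambda$ so that $\|J\|=1$.

\begin{thm}\label{thm:low}
Every co-adapted coupling on $G$ satisfies
\[
\limsup_{t\to\infty}\frac{\sqrt t\;\pr(\tau>t)}{\log\log t}\geq c_*\sup_{t\geq0}\esp|JD_t| .
\]
\end{thm}

We project on the step two quotient by $\ker\lambda\oplus V_3\oplus\cdots\oplus V_s$, keeping the original time $\tau$. The area $A$ is then real. We take $P=J$ in Section \ref{sec:model}, so that $R=|JD|$ and $\LL U=\frac12a_tU_{RR}+\frac12R^2U_{AA}$. The main step is an estimate on a single time window.

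\begin{prop}\label{prop:window}
For each $\eps>0$ there is $C_\eps$ with the following property. Consider a co-adapted coupling, whose starting points may be random with $\esp R_0<\infty$. Suppose that $\pr(\tau>t)\leq\Theta/\sqrt t$ for $0<t\leq1$. Then, for $0<\rho\leq1$,
\[
c_*\,\esp\Big[R_0\log\frac1{R_0+\rho}\Big]\leq(1+\eps)\Theta+C_\eps\Big(\esp R_0+\frac{\esp\Lambda_1}\rho\Big).
\]
\end{prop}

\begin{proof}
We may assume $\eps<1$. We shall choose, in this order, $L$ large, $t_1<1$ small and $k_0\geq1/\eps$ large, all depending only on $\eps$ and $J$. Put $\eta=\eps\sqrt{t_1}$ and $\tilde R=R+\rho$. Lemma \ref{lem:ito} is used with $k=k_0/\rho$.

\begin{itemize}
\item \emph{Area is created.} Let $w=A/\tilde R^2$ and $y=\tilde Rf(w)$. Define $\psi$ by $\psi(0)=0$ and
\[
\psi'(R)=\gamma\int_{\min(R,\eps\eta)}^{\eps\eta}\frac{u^2}{(u+\rho)^3}\,du .
\]
Then $0\leq\psi\leq\gamma\eps\eta$. Since $\psi(R)\geq R\psi'(R)$ and $u^2(u+\rho)^{-3}\geq(u+\rho)^{-1}-2\rho(u+\rho)^{-2}$,
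\begin{equation}\label{psi}
\psi(R)\geq\gamma R\Big(\log\frac{\eps\eta}{R+\rho}-2\Big).
\end{equation}
Put $U=y+\psi(R)$. As $\psi'$ is Lipschitz, It\^o's formula applies. We have
\[
y_R=f-2wf',\quad y_{RR}=\frac{2wf'+4w^2f''}{\tilde R},\quad y_A=\frac{f'}{\tilde R},\quad y_{AA}=\frac{f''}{\tilde R^3},\quad y_{RA}=-\frac{f'+2wf''}{\tilde R^2}.
\]
Write $\vartheta=R^2/\tilde R^2\leq1$. Using $a_t\leq4$, $f''\geq0$, $wf'\geq0$ and \eqref{ode},
\[
\LL U\geq\frac{a_t}{4\tilde R}\Big(4wf'+8w^2f''+\frac\vartheta2f''-2\gamma\vartheta\Big)\geq0 .
\]
Also $Q(U)\leq c/\tilde R$ and $R^3U_{AA}\leq c$. As long as $y\leq\eta$, we have $|w|\leq\kappa+1/\rho$, so $U_R\geq-c/\rho$. Let $\sigma$ be the minimum of $t_1$ and the first time at which $y\geq\eta$. Before $\sigma$, the process $U$ is bounded and, up to a local martingale,
\[
dU\geq-\frac c{k_0}1_{\{t<\tau\}}\,dt-\frac{ck_0}\rho\,d\Lambda .
\]
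Let $F=\{y_\sigma\geq\eta\}$. The variable $\min(y_\sigma,\eta)+\psi(R_\sigma)$ is at most $(1+\gamma\eps)\eta$, and it vanishes outside $F\cup\{\tau>t_1\}$. On $\{y_0\geq\eta\}$ it is at least $\psi(R_0)$. Since $\eta\,\pr(\tau>t_1)\leq\eps\Theta$, we obtain
\begin{equation}\label{first}
\esp\psi(R_0)\leq(1+\gamma\eps)\,\eta\,\pr(F)+c\eps\Theta+\frac{ck_0}\rho\,\esp\Lambda_1 .
\end{equation}

\item \emph{Area takes time to remove.} For $t,x\geq0$, set
\[
H(t,x)=\int_1^Le^{-j^2t/2}\,\frac{1-e^{-jx}}{j^2}\,dj+2e^{-t/2}\frac x{1+x}.
\]
This function takes values in $[0,3]$ and vanishes at $x=0$. It decreases in $t$, and is increasing and concave in $x$. The quantities $H_x$, $xH_x$ and $x|H_{xx}|$ are bounded by a constant $C_L$. Moreover
\[
H_t+\tfrac12H_{xx}\geq-\varpi(t),\qquad\text{where}\quad\varpi(t)=\tfrac12\int_1^Le^{-j^2t/2}dj+3e^{-t/2},
\]
\[
xH_{xx}+2H_x\geq e^{-t/2}\Big(\frac4{(1+x)^3}-e^{-x}\Big)\geq0 .
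\]
Let $x=|A|/\tilde R$ and $V=H(t,x)$. Where $A\neq0$, we have
\[
V_{RR}=\frac{x(xH_{xx}+2H_x)}{\tilde R^2}\geq0,\qquad H_{xx}\leq R^2V_{AA}\leq0,\qquad V_R\geq-\frac{C_L}\rho,\qquad Q(V)\leq\frac{3C_L}{\tilde R}.
\]
Lemma \ref{lem:ito} gives there, up to a local martingale,
\[
dV\geq-\Big(\varpi(t)+\frac{cC_L^2}{k_0}\Big)dt-\frac{C_L+k_0}\rho\,d\Lambda .
\]
On $F$ we have $x_\sigma\geq y_\sigma\geq\eta$. We use the inequality from $\sigma$ until $A$ vanishes or $t=1$. The processes have not met during that time. Since $\int_0^\infty\varpi(t)t^{-1/2}dt=\sqrt{\pi/2}\,\log L+3\sqrt{2\pi}$, we get
\[
H(t_1,\eta)\,\pr(F)\leq\Theta\Big(\sqrt{\tfrac\pi2}\,\log L+c+\frac{cC_L^2}{k_0}\Big)+\frac{C_L+k_0}\rho\,\esp\Lambda_1 .
\]
On the other hand, $H(t_1,\eta)\geq e^{-L^2t_1/2-L\eta}\,\eta\log L$. Choosing $L$, $t_1$ and $k_0$ as announced,
\begin{equation}\label{second}
\eta\,\pr(F)\leq(1+\eps)\sqrt{\tfrac\pi2}\;\Theta+C_\eps\,\esp\Lambda_1/\rho .
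\end{equation}
\end{itemize}
Combine \eqref{psi}, \eqref{first} and \eqref{second}. This gives the statement with $c\eps$ in place of $\eps$, which is equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Suppose that $\pr(\tau>t)\leq\theta\,t^{-1/2}\log\log t$ for large $t$, with $\theta>0$. Let $M_0=M(s_0)>0$ for some $s_0$. We must show that $c_*M_0\leq\theta$.

For $\ell$ large, put $\rho=(\log\ell)^3/\ell$ and $h_j=e^\ell\rho^{-j}$, for $0\leq j\leq\ell/\log(1/\rho)$. All the $h_j$ are at most $e^{2\ell}$. By Lemma \ref{lem:mass}, $M(e^{4\ell})\leq C\log\ell$. As $M$ is nondecreasing, there is an index $j$ with
\[
M(h_{j+1}^2)-M(h_{j-1}^2)\leq C(\log\ell)^2/\ell=o(\rho).
\]
Let $h=h_j$ and $s=h_{j-1}^2=\rho^2h^2$. Apply Proposition \ref{prop:window} to the coupling $\delta_{1/h}\BB_{s+h^2t}$, $\delta_{1/h}\BB'_{s+h^2t}$. For $\ell$ large, its hypothesis holds with $\Theta=\theta\log(4\ell)/h$. After multiplication by $h$, we find
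\[
c_*\,\esp\Big[R_s\log\frac1{R_s/h+\rho}\Big]\leq(1+\eps)\,\theta\log(4\ell)+C_\eps M(s)+o(1).
\]
Lemma \ref{lem:mass} gives $\esp R_s^2\leq C\rho h\log\ell$, and we have $M(s)\geq M_0$. By Jensen's inequality for the measure weighted by $R_s$, the expectation on the left is at least
\[
M(s)\log\frac1{\rho\,(1+CM_0^{-1}\log\ell)}=M(s)\big(\log\ell-O(\log\log\ell)\big).
\]
Let $\ell\to\infty$, and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eff} and end of the proof of Theorem \ref{thm:H}]
Let $V_0$ be the space of the $x\in V_1$ with $[x,V_1]=0$. These are the central vectors of $V_1$. The group splits as $V_0\times G_1$, and its Brownian motion splits into two independent parts. If $g^{-1}g'\in V_0$, use reflection in $V_0$ and the synchronous coupling in $G_1$. By \eqref{TV}, this is efficient.

Conversely, suppose that the upper limit in Theorem \ref{thm:low} is zero. Then the coupling is successful, and $JD_t=0$ a.s. for all $t$ and all $\lambda$. So $D$ stays in $V_0$, and the two components in $G_1$ have the same driving increments. They are left translates of one path, and can only meet if they start from the same point. Hence $g^{-1}g'\in V_0$. In every other case the upper limit is positive, whereas $d_{TV}(t)=O(t^{-1/2})$ by \eqref{TV}. This proves the corollary.

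On $\mathbb H^n$ we have $V_0=\{0\}$ and $|JD_0|=|x-x'|$. Theorem \ref{thm:H} follows from the above, Theorem \ref{thm:low} and Proposition \ref{prop:up}.
\end{proof}

\subsection{The integral test}

\begin{proof}[Proof of the necessity in Theorem \ref{thm:test}]
Assume (C), and take $P=I$, so that $R=|D|$. Suppose that $\pr(\tau>t)=O(\Phi(t)/\sqrt t)$ and that the integral in \eqref{test} diverges. We show that $M(s)=0$ for every $s$. Then $D$ vanishes and $A$ is constant, which forces $g=g'$.

\begin{itemize}
\item \emph{The weights.} For $\ell\geq1$, let $\varphi(\ell)$ be the average of $1/\Phi(e^{\ell u})$ against a smooth probability density in $u\in[1,2]$. Then
\[
\varphi(\ell)\asymp1/\Phi(e^\ell),\qquad|\varphi'|+|\varphi''|\leq C\varphi/\ell,\qquad\int^\infty\varphi=\infty .
\]
Let $m_0$ and $\ell_0$ be large, and let $\delta\in(0,1/2)$. On $[\ell_0,\infty)$ define
\[
I(\ell_0)=1,\qquad I'=-\frac Im,\qquad m=m_0+\frac I{\delta\varphi},\qquad k=I^2,\qquad\omega=\frac km .
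\]
Thus $k'=-2\omega$. The function $j=m-m_0$ satisfies $j'/j=-1/m-\varphi'/\varphi$. So, for any fixed $\eps>0$, once $m_0$ and $\ell_0$ are large enough, we have for all $\delta$
\begin{equation}\label{reg}
|m'|+|m''|\leq\eps m,\qquad|\omega'|+|\omega''|\leq\eps\omega .
\end{equation}
Where $j\geq m_0$ we have $I'\leq-\delta\varphi/2$. As $\int\varphi=\infty$, this cannot hold on a half-line. For large $\ell$, moreover, $j'<0$ whenever $j=m_0$. Hence $m\leq2m_0$ eventually, and
\begin{equation}\label{dec}
k(\ell)\leq C_\delta\,e^{-\ell/m_0}.
\end{equation}
Since $I/(m\varphi)\leq\delta$,
\begin{equation}\label{cost}
\int_{\ell_0}^\infty\frac\omega{m\varphi}\,d\ell\leq\delta\int_{\ell_0}^\infty|I'|\,d\ell\leq\delta .
\end{equation}
Finally, as $\delta\to0$, we have $m\to\infty$, $k\to1$ and $\omega\to0$ locally uniformly.

\item \emph{The test function.} Define $\rho(t)$ by $\rho(0)=\rho_0=e^{\ell_0}$ and $\rho\dot\rho=m(\log\rho)^{-2}$. Put
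\[
N=(R^4+|A|^2+\rho^4)^{1/4},\qquad U=kR+C_1\omega N,
\]
where $k$, $\omega$ and $m$ are evaluated at $\log N$. We have
\[
N_R=\frac{R^3}{N^3},\quad0\leq N_{RR}\leq\frac{3R^2}{N^3},\quad|\nabla_AN|\leq\frac cN,\quad|\nabla^2_AN|\leq\frac c{N^3},\quad|\nabla_AN_R|\leq\frac c{N^2}.
\]
The Laplacian of $N$ along a subspace of $V_2$ of dimension $n$ is at least $(\frac n2-\frac34)N^{-3}$. Condition (C) therefore gives
\[
\LL N\geq\frac{R^2}{8N^3}.
\]
This is where rank at least two is needed. By the chain rule and \eqref{reg} with $\eps$ small,
\[
\LL(\omega N)\geq\frac{\omega R^2}{32N^3},\qquad|\LL(kR)|\leq c\,\frac{\omega R^2}{N^3}.
\]
Fix $C_1$, depending only on $G$, so large that $\LL U\geq\omega R^2/N^3$ and $U_t\geq0$. We also have
\[
Q(U)\leq c\,\omega/N,\qquad R^3|\nabla_A^2U|\leq c\,\omega,\qquad U_R\geq k-2\omega .
\]
Apply Lemma \ref{lem:ito} with $k/2$ in place of $k$. The coefficient of $d\Lambda$ is at least $k/2-c\omega$, which is nonnegative if $m_0$ is large. The coefficient of $dt$ is at least
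\[
\frac{\omega R^2}{N^3}-c\,\frac{\omega R}{mN^2}\geq-c\,\frac\omega{m^2N}\geq-c\,\omega(\log\rho)\,\dot\rho .
\]
The last step holds because $\omega/(m^2N)$ decreases in $N$, by \eqref{reg}.

Let $U^0(t)=C_1\omega(\log\rho)\rho$ be the value of $U$ at $R=0$, $A=0$. Its derivative is at most $2C_1\omega(\log\rho)\dot\rho$. The difference $U-U^0$ vanishes after $\tau$, and is at least $kR$. For $s<T$ we obtain
\begin{equation}\label{main}
\esp[k(\log N_s)R_s]\leq c\int_0^\infty\omega(\log\rho)\,\dot\rho\;\pr(\tau>t)\,dt+\esp[U_T;\tau>T].
\end{equation}
The local martingales are true martingales, since $R$ and $A$ have moments of all orders and the first derivatives of $U$ are bounded.

\item \emph{Conclusion.} By \eqref{dec}, $U\leq C_\delta N^{1-1/m_0}$. The variables $N_T/\sqrt T$, $T\geq1$, are bounded in every $L^p$, and $\pr(\tau>T)\leq T^{-1/2+o(1)}$. By H\"older's inequality, the last term of \eqref{main} tends to $0$ as $T\to\infty$.

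In the integral, take $\rho$ as the variable. The range $\rho\leq2\rho_0$ gives a contribution which tends to $0$ with $\delta$. For $\rho\geq2\rho_0$, \eqref{reg} gives $t\asymp\rho^2m^2$, with $m=m(\log\rho)\leq C\rho/\delta$. By \eqref{slow},
\[
\pr(\tau>t)\leq\frac{C(\log(1/\delta))^b}{\rho\,m\,\varphi(\log\rho)} .
\]
By \eqref{cost}, this range contributes at most $C\delta(\log(1/\delta))^b$. Now let $\delta\to0$ in \eqref{main}. Since $\rho(s)^2\leq\rho_0^2+2s$, we have $k(\log N_s)\to1$ a.s. Fatou's lemma gives $M(s)=0$.\qedhere
\end{itemize}
\end{proof}

\subsection{The case of $SU(2)$}

\begin{proof}[Proof of Theorem \ref{thm:SU}]
With the normalisation of \cite{B1}, the Brownian motion solves
\[
d\BB=\tfrac12\,\BB\begin{pmatrix}0&dZ\\-d\bar Z&0\end{pmatrix}-\tfrac14\,\BB\,dt,
\]
where the real and imaginary parts of $Z$ are independent standard Brownian motions. Let $Z'$ drive $\BB'$, and let $(w,s)$ be the first row of $\BB^{-1}\BB'$. Then $|w|^2+|s|^2=1$, the processes meet when $w=1$, and It\^o's formula gives
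\[
dw=\tfrac12(\bar s\,dZ-s\,d\bar Z')-\tfrac12w\,dt+\tfrac14\bar w\,d\langle Z,\bar Z'\rangle .
\]
The drift of a function of $w$ is affine in the correlation matrix of $Z'$ and $Z$. This matrix has norm at most $1$, so it is a convex combination of orthogonal matrices. View $w$ as a point of $\RR^2$, and put $\sigma=1-|w|^2$. Rotations and reflections give respectively the operators
\begin{equation}\label{gen}
\frac\sigma2\,\partial_v^2-(w\cdot v)\,\partial_v\quad(|v|=1),\qquad\qquad\frac{\theta\sigma}2\,\Delta-\frac12\,w\cdot\nabla\quad(0\leq\theta\leq1).
\end{equation}
Let $U=(1-\operatorname{Re}w+\sigma/24)^{1/2}$. This function is at most $2$ and vanishes only at $w=1$. In Appendix \ref{app} we check that $\mathcal GU\geq-\frac3{13}U$ for $w\neq1$ and each operator $\mathcal G$ in \eqref{gen}. Hence $e^{3t/13}U(w_t)$ is a submartingale, and $U(w_0)\leq2e^{3t/13}\,\pr(\tau>t)$.
\end{proof}

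\appendix
\section{Computation for $SU(2)$}\label{app}

Write $w=(x,y)$, $q=1-x$, $\beta=1/24$ and $b=1+2\beta=13/12$, so that $3/13=1/(4b)$. Put $\Psi=U^2=q+\beta\sigma$ and $z=-\nabla\Psi=(1,0)+2\beta w$. We have
\[
0\leq\sigma\leq2q\leq4,\qquad y^2=2q-q^2-\sigma,\qquad z\cdot w=b-q-2\beta\sigma,\qquad|z|^2=b^2-4\beta\Psi .
\]
We must show that $E:=4\Psi^{3/2}\big(\mathcal GU+U/(4b)\big)$ is nonnegative when $q>0$.

\begin{itemize}
\item \emph{Reflections.} As $E$ is affine in $\theta$, it is enough to treat $\theta=0$ and $\theta=1$. For $\theta=0$,
\[
E=\Psi\,(z\cdot w+\Psi/b)\geq\Psi\,(1-q+q/b)\geq0 .
\]
For $\theta=1$,
\[
E=\Psi\,(z\cdot w-4\beta\sigma+\Psi/b)-\frac\sigma2|z|^2=b\Big(q-\frac\sigma2\Big)-\frac{2\beta}b\Psi^2-3\beta\sigma\Psi .
\]
Since $q-\sigma/2=(q^2+y^2)/2$ and $\Psi\leq bq$, this is at least $bq^2(\frac12-8\beta)\geq0$.

\item \emph{Rotations.} Put $u=2\Psi w-\frac\sigma2z$ and $F=\Psi/b-2\beta\sigma=q/b-\frac7{156}\sigma$. Then $0<F\leq q/b$, and
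\[
E=\Psi F\,|v|^2+(z\cdot v)(u\cdot v).
\]
This quadratic form in $v$ is positive on $z^\perp$, so it suffices to check that its determinant is nonnegative. As $\det(z,u)=2\Psi y$, this determinant is $\Psi^2$ times
\[
F(F+2b-2q)-4\beta\sigma F-\frac{\sigma F|z|^2}{2\Psi}-y^2 .
\]
The first term is at least $2q-q^2-\frac7{72}\sigma$. The second is at least $-\frac4{13}\sigma$, and the third at least $-\frac{13}{24}\sigma$. The total is therefore at least $\sigma\big(1-\frac7{72}-\frac4{13}-\frac{13}{24}\big)\geq0$.
\end{itemize}

\end{document}
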